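\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\title[Multiplicities in bounded complexity]
{Multiplicities on homogeneous spaces\\ of bounded complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\g}[1]{\mathfrak{#1}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{Question}{Question}
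\newtheorem{example}{Example}

\begin{document}

\begin{abstract}
The multiplicities of simple modules in sections of line bundles on a
homogeneous space $G/H$ of complexity $c$ are dimensions of
Riemann--Roch spaces in a function field of transcendence degree~$c$.
We prove that every system of Riemann--Roch spaces arising in this way
already arises for a group $L\times(\SL_2)^n$, where the rank of $L$ is
bounded in terms of $c$ alone. In complexity two, apart from the systems
coming from groups of rank at most~14, we obtain a complete list: linear
systems of plane curves with assigned multiple points, and linear systems
on surfaces of toric or $\Gm$-type. We also find a subgroup of $\SL_5$
whose invariants are not finitely generated.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $G$ be a simply connected semisimple group over an algebraically
closed field $\kk$ of characteristic~0, $B$ a Borel subgroup, and
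$H\subseteq G$ any closed subgroup. We study the numbers
\[
m(\lambda,\chi)=\mult_\lambda H^0(G/H,\Ll(\chi)),
\]
where $\lambda$ is a dominant weight and $\Ll(\chi)$ is the line bundle
attached to a character $\chi$ of~$H$. (The case of a reductive group is
included: passing to the simply connected cover of its adjoint group only
adds new multiplicities.) Their behaviour depends on the
\emph{complexity} $c$ of $G/H$, which is the transcendence degree of
$K=\kk(G/H)^B$.

If $c=0$, then $m(\lambda,\chi)\le1$ \cite{VK}. For $c=1$ there is an
exact formula, due to Panyushev \cite{Pan} in a special case and to
Timashev \cite[Thm.\,2]{Tim} in general. These two answers have the same
shape for all groups~$G$. For larger $c$, Timashev \cite[Thm.\,1]{Tim},
extending \cite{AP}, proved that $c$ is the exponent of growth of
$m(\lambda,\chi)$, with an estimate uniform in~$H$. Our aim is to find
what replaces the two exact answers when $c\ge2$.

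The following language is adapted to this problem. The orders of
vanishing along $B$-stable prime divisors of $G/H$ restrict to valuations
of~$K$. Let $\Vv$ be the set of the nontrivial ones, normalized to have
value group~$\ZZ$. A finitely supported family of integers
$d=(d_v)_{v\in\Vv}$ defines a \emph{Riemann--Roch space}
\[
\Rr(d)=\{f\in K^{\times}\mid v(f)+d_v\ge0\ \text{ for all }v\in\Vv\}\cup\{0\}.
\]
These are exactly the spaces of multiplicities of $G/H$, and an explicit
rule converts $(\lambda,\chi)$ into $d$ (Lemma~\ref{RR}). We call two
homogeneous spaces, possibly under different groups, \emph{equivalent} if
their pairs $(K,\Vv)$ are isomorphic over~$\kk$. Equivalent spaces have
the same complexity and the same spaces of multiplicities, with the same
products. They also give the same answer to Hilbert's 14th problem: finite
generation of
\[
\kk[G]^{H_0}=\bigoplus_\chi H^0(G/H,\Ll(\chi)),\qquad
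H_0=\bigcap_\chi\ker\chi,
\]
depends only on the equivalence class.

The results quoted above say that there is just one class in
complexity~0, and just one in complexity~1, that of $\SL_2/\{e\}$. Our
main theorem extends this to every complexity.

\begin{theorem}\label{main}
For every $c$ there is a number $r(c)$ with the following property. Each
homogeneous space of complexity $c$, under any group $G$, is equivalent
to a homogeneous space of a group $L\times(\SL_2)^n$, where $L$ is
semisimple of rank at most~$r(c)$.
\end{theorem}

The factors $\SL_2$ are needed. The construction of Nagata \cite{Nag}, as
interpreted by Mukai \cite{Muk}, gives homogeneous spaces of $(\SL_2)^n$
of complexity two for which $\Vv$ is the set of curves on a blow-up of
$\PP^2$ at $n$ points; see also \cite{CT}, \cite{DG} and
Example~\ref{Nagata}. We show that in complexity two little else can
happen.

\begin{theorem}\label{two}
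A homogeneous space of complexity two satisfies at least one of the
following conditions.
\begin{enumerate}
\item[(a)] $\Vv$ is the set of prime divisors on the blow-up of $\PP^2$
at finitely many distinct points. Thus the multiplicities are the
dimensions of spaces of ternary forms vanishing to given orders at these
points.
\item[(b)] $\Vv$ consists of all prime divisors, or of all but one, on a
normal projective rational surface, which either has a nontrivial
$\Gm$-action or is the quotient of a toric surface by an involution. In
this case $\kk[G]^{H_0}$ is finitely generated.
\item[(c)] The space is equivalent to a homogeneous space of a group of
rank at most~$14$.
\end{enumerate}
\end{theorem}

Knop \cite{Kn93} proved finite generation in complexity $\le1$. By
Theorem~\ref{two}, a counterexample in complexity two either is equivalent
to one of Nagata's kind or comes from one of finitely many groups. The
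second possibility is a real one.

\begin{theorem}\label{SL5}
There is a $7$-dimensional unipotent subgroup $N\subset\SL_5$, defined
over~$\QQ$, such that the algebra of $N$-invariants of four vectors in
$\kk^5$ is not finitely generated. It is normalized by a subgroup $\Gm$
such that $\SL_5/(\Gm\ltimes N)$ has complexity two and satisfies neither
{\rm(a)} nor~{\rm(b)}.
\end{theorem}

For other linear counterexamples to Hilbert's problem see \cite{Tot},
\cite{Fre} and the recent preprint \cite{Ga2}. I do not know of an earlier
one inside a group of rank~4.

In Section~\ref{valuations} we show that $\Vv$ is determined by a
collection of subfields of $K$, one for each simple root.
Theorem~\ref{main} is proved in Section~\ref{reduction}. Almost all simple
roots define lines in a vector space of bounded dimension, and a root
whose line depends suitably on the others can be detached from the Dynkin
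diagram. Section~\ref{c=2} contains the proofs of Theorems~\ref{two}
and~\ref{SL5}. We do not obtain a reasonable value of $r(c)$, and we do
not list the spaces in case~(c).

\subsection*{Notation}
\begin{itemize}
\item $F=G/B$ is the flag variety, and $U\subset B$ the maximal unipotent
subgroup. We identify $K$ with $\kk(F)^H$, and $B$-stable divisors on
$G/H$ with $H$-stable divisors on~$F$. Only the image of $H$ in the
adjoint group affects $(K,\Vv)$, so we often work with adjoint groups.
\item $\Pi$ is the set of simple roots. For $J\subseteq\Pi$, let
$P_J\supseteq B$ be the corresponding parabolic subgroup, $L_J$ its
adjoint semisimple quotient, and $F_J=P_J/B$ the flag variety of~$L_J$.
\item $J^+$ is the union of $J$ and its neighbours in the Dynkin diagram.
Note that $|J^+|\le4|J|$ and $\dim L_J\le4|J|^2$.
\item Lie algebras are denoted by Gothic letters, and $H^\circ$ is the
identity component of~$H$.
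\end{itemize}

\section{Multiplicities and valuations}\label{valuations}

By Frobenius reciprocity and the Borel--Weil theorem,
$m(\lambda,\chi)=\dim M(\lambda,\chi)$, where $M(\lambda,\chi)$ is the
$H$-eigenspace of weight $-\chi$ in the space
$H^0(F,\Ll(-\lambda))=V(\lambda)^*$; see \cite[\S2]{Tim}. These spaces form
an algebra
\[
\Aa=\bigoplus_{\lambda,\chi}M(\lambda,\chi)\simeq\kk[G]^{U\times H_0}.
\]
A rational $G$-algebra is finitely generated if and only if its algebra of
$U$-invariants is \cite[\S16]{Gro}. So $\kk[G]^{H_0}$ is finitely generated
if and only if $\Aa$ is.

Call a divisor $D\subset F$ \emph{$H$-prime} if it is the sum of the
$H$-translates of an $H^\circ$-stable prime divisor. The restriction of
$\ord_D$ to $K$ is either zero, and then we call $D$ \emph{central}, or
has the form $e_Dv_D$ with $e_D>0$ and $v_D\in\Vv$. Each $v\in\Vv$ comes
from finitely many $D$, since they all occur in the divisor of any
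$f\in K$ with $v(f)\ne0$.

We say that $(K,\Vv)$ is \emph{of finite type} if there is a finite set
$\Omega\subseteq\Vv$ such that every $\Rr(d)$ is spanned by functions $f$
with $v(f)+d_v=0$ for all $v\notin\Omega$. If $\Vv$ is the set of prime
divisors on a normal projective rational variety, this means that its Cox
ring is finitely generated.

The first lemma is a variant of standard facts from the Luna--Vust theory
\cite{LV}, \cite{book}.

\begin{lemma}\label{RR}
\begin{enumerate}
\item If $0\ne\sigma\in M(\lambda,\chi)$, then
$M(\lambda,\chi)=\sigma\Rr(d)$, where
$d_v=\min_{v_D=v}\lfloor\ord_D(\sigma)/e_D\rfloor$.
\item Every space $\Rr(d)$ is identified with some $M(\lambda,\chi)$ by
multiplication with a rational section.
\item $\Aa$ is finitely generated if and only if $(K,\Vv)$ is of finite
type.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The elements of $M(\lambda,\chi)$ are the regular sections $f\sigma$
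with $f\in K$. The divisor of $f\sigma$ is a combination of $H$-prime
divisors. Regularity along a central one is automatic, and along any
other it means $e_Dv_D(f)+\ord_D\sigma\ge0$.

(2) Consider the $H$-stable divisor $\sum d_{v_D}e_DD$, where the sum is
over the non-central~$D$. Its line bundle is $\Ll(-\lambda)$ for some
weight~$\lambda$, as $G$ is simply connected. Its canonical rational
section $\sigma$ has an $H$-stable divisor, hence is an $H$-eigenvector,
say of weight~$-\chi$. The argument of (1) gives
$M(\lambda,\chi)=\sigma\Rr(d)$.

(3) Every homogeneous element of $\Aa$ is, up to a scalar, a product of
equations of $H$-prime divisors. So $\Aa$ is finitely generated if and
only if, for some finite set $\mathcal{D}$ of $H$-prime divisors, each
$M(\lambda,\chi)$ is spanned by sections whose divisors are supported
in~$\mathcal{D}$. By Rosenlicht's theorem \cite[2.3]{PV} and generic
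smoothness, a dense open $H$-stable subset of $F$ has a smooth geometric
quotient map to a smooth variety. Hence only finitely many $D$ are
central, and all but finitely many $v\in\Vv$ come from a single $D$, with
$e_D=1$. We may enlarge $\mathcal{D}$ and $\Omega$ so that $\Omega$ contains
the exceptional $v$, and $\mathcal{D}$ consists of the central divisors and
those with $v_D\in\Omega$. Then the divisor of $f\sigma$ is supported in
$\mathcal{D}$ if and only if $v(f)+d_v=0$ for all $v\notin\Omega$. Now apply
(1) and~(2).
\end{proof}

For $J\subseteq\Pi$ put $K_J=\kk(G/P_J)^H\subseteq K$, and write
$K_\alpha=K_{\{\alpha\}}$. Each $K_J$ is algebraically closed in $K$,
because $\kk(G/P_J)$ is algebraically closed in $\kk(F)$. Moreover
$K_J=\bigcap_{\alpha\in J}K_\alpha$ for $J\ne\emptyset$, and $K_\Pi=\kk$.

\begin{lemma}\label{web}
The extension $K/K_\alpha$ has transcendence degree $\le1$. The set $\Vv$
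consists of all normalized discrete valuations of $K$ that are trivial on
at least one~$K_\alpha$.
\end{lemma}
\begin{proof}
Put $E=\kk(G/P_\alpha)$, so that $\kk(F)=E(t)$. The fields $K$ and $E$ are
linearly disjoint over $K_\alpha=E^H$. Indeed, a shortest $E$-linear
relation between elements of $K$, with one coefficient equal to~1, is
$H$-invariant. This gives the first assertion.

A prime divisor $D\subset F$ corresponds to a nonzero dominant weight.
Hence it has positive degree on the fibres of some projection
$F\to G/P_\alpha$. Then $D$ dominates $G/P_\alpha$, and $\ord_D$ is trivial
on~$K_\alpha$.

Conversely, a nontrivial valuation $v$ of $K$ trivial on $K_\alpha$ is a
place of the function field in one variable $K/K_\alpha$. Choose $f\in K$
whose only zero among these places is~$v$. As $f\notin E$, it vanishes
along a prime divisor $D$ dominating $G/P_\alpha$. This divisor is
$H^\circ$-stable, and $\ord_D|_K$ is trivial on $K_\alpha$ and positive
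on~$f$. So it is a multiple of~$v$.
\end{proof}

Fix a subset $\Phi\subseteq\Pi$ such that the $K_\alpha$, $\alpha\in\Phi$,
are the distinct fields among the $K_\alpha\ne K$. By Lemma~\ref{web},
these fields determine~$\Vv$. We have $K_\Phi=\kk$.

Suppose that $K_J=\kk$. By Rosenlicht's theorem $H$ has an open orbit in
$G/P_J$. Replace $H$ by a conjugate so that this is the orbit of the base
point, and let $H_J$ be the image of $H\cap P_J$ in~$L_J$.

\begin{lemma}\label{Levi}
Restriction to $F_J$ identifies $K$ with $\kk(F_J)^{H_J}$, and $K_\alpha$
with $\kk(P_J/P_\alpha)^{H_J}$ for $\alpha\in J$. In particular, $G/H$ is
equivalent to $L_J/H_J$ if $J\supseteq\Phi$.
\end{lemma}
\begin{proof}
The preimages in $F$ and in $G/P_\alpha$ of the open orbit are the
homogeneous bundles over $H/(H\cap P_J)$ with fibres $F_J$ and
$P_J/P_\alpha$. The last assertion follows from Lemma~\ref{web}.
\end{proof}

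\begin{example}[Nagata, Mukai]\label{Nagata}
Let $p_1,\dots,p_n\in\PP^2$ be distinct points, not all on one line.
Lifting them to vectors gives a surjection $\kk^n\to\kk^3$; let $N$ be its
kernel. The group $H=\Gm\ltimes N$ acts on $\kk^n\subset(\PP^1)^n$ by
dilations and translations. Here $K=\kk(\PP^2)$, and $K_i$ is the field of
the pencil of lines through~$p_i$. The valuations trivial on $K_i$ are
given by the exceptional curve over $p_i$ and by all plane curves other
than the lines through~$p_i$. Thus $\Vv$ is the set of prime divisors on
the blow-up of $p_1,\dots,p_n$.
\end{example}

\section{Reduction to bounded rank}\label{reduction}

We may assume $c\ge1$. Since the $K_J$ are algebraically closed in $K$,
each strict inclusion between them lowers the transcendence degree.
Adding roots one at a time, we find $I\subseteq\Phi$ with $|I|\le c$ and
$K_I=\kk$. This is the counterpart of the chain of minimal parabolics in
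\cite[Lemma~1]{Tim}, which goes back to Brion. Conjugate $H$ so that the
base point has an open orbit in $G/P_I$. The same is then true in $G/P_J$
for all $J\supseteq I$, and Lemma~\ref{Levi} applies to all such~$J$ at
once.

Let $J\supseteq I$. We say that $\Gamma\subseteq\Phi$ is \emph{orthogonal}
to $J$ if $\Gamma\cap J^+=\emptyset$ and no two roots in $\Gamma$ are
adjacent. Then
\[
L_{J\cup\Gamma}=L_J\times(\PGL_2)^\Gamma,\qquad
F_{J\cup\Gamma}=F_J\times(\PP^1)^\Gamma.
\]
Put $S=H_{J\cup\Gamma}$. The base point $o\in(\PP^1)^\Gamma$ has an open
$S$-orbit, and its stabilizer $S_o$ projects onto~$H_J$. Hence the
projection to $\g{l}_J$ induces an $S_o$-equivariant linear map
\[
\iota_J\colon T_o(\PP^1)^\Gamma=\g{s}/\g{s}_o\longrightarrow
\g{l}_J/\g{h}_J .
\]
As $\Gamma$ is also orthogonal to $I$, we have a map $\iota_I$ as well.
Let $e_\gamma$ be a nonzero tangent vector at $o$ along the factor
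$\gamma$. The vectors $\iota_J(e_\gamma)$, $\iota_I(e_\gamma)$ do not change
if $\Gamma$ is replaced by $\{\gamma\}$. Note that a vector in
$\g{l}_J/\g{h}_J$ defines a derivation $K=\kk(F_J)^{H_J}\to\kk(F_J)$.

\begin{lemma}\label{lines}
Suppose that $e\in T_o(\PP^1)^\Gamma$ spans an $S_o$-stable line, and
extend this line to an $S$-invariant line field on~$So$. Let $J'$ be $I$
or~$J$. A function $f\in K$, viewed on $F_J\times(\PP^1)^\Gamma$, is
constant along this field if and only if $\iota_{J'}(e)f=0$.
\end{lemma}
\begin{proof}
The $S$-translates of $F_{J'}\times\{o\}$ fill a dense subset. So $f$ is
constant along the field if and only if its derivative in the direction
$e$ vanishes on $F_{J'}\times\{o\}$. Choose $\xi\in\g{h}_{J'\cup\Gamma}$
with $\xi o=e$. Since $\xi$ kills $f$, that derivative is opposite to the
derivative of $f|_{F_{J'}}$ along the $\g{l}_{J'}$-component of~$\xi$.
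\end{proof}

In particular, $K_\gamma$ is the kernel of the derivation
$\iota_J(e_\gamma)$. By the choice of $\Phi$,
\begin{equation}\label{distinct}
\text{the vectors $\iota_J(e_\gamma)$ are nonzero and pairwise
non-proportional.}
\end{equation}
Put $E=\g{l}_I/\g{h}_I$; its dimension is at most $4c^2$. Every root
$\alpha\in\Phi\setminus I^+$ defines a line
$\ell_\alpha=\kk\,\iota_I(e_\alpha)\subseteq E$. This line determines
$K_\alpha$, so distinct roots give distinct lines.

\begin{lemma}\label{classes}
Let $\Gamma$ be orthogonal to $J\supseteq I$, and put $\delta=\dim L_J$.
One can divide $\Gamma$ into at most $3\delta^2$ classes so that each class
$C$ with $|C|>1$ has the following property. There are connected
one-dimensional subgroups $A_\gamma\subset\PGL_2$, $\gamma\in C$, such that
$A_C=\prod_{\gamma\in C}A_\gamma$ is a vector group or a torus, the orbit of
the base point in $(\PP^1)^C$ under $A_C$ is open, and $S$ normalizes $A_C$
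and acts on its Lie algebra by scalars.
\end{lemma}
\begin{proof}
Let $S_\gamma$ be the image of $S^\circ$ in the factor~$\gamma$. Choose a
maximal torus $T\subseteq S^\circ$ and a $T$-stable Levi subalgebra
of~$\g{s}$.

Suppose first that $S_\gamma=\PGL_2$. Exactly one simple ideal
$\g{a}\simeq\g{sl}_2$ of the Levi subalgebra acts nontrivially on this
factor. Let $C'$ be the set of all factors on which $\g{a}$ acts
nontrivially. The radical and the other simple ideals act trivially on
them. Thus $\g{a}$ has an open orbit through the base point of
$(\PP^1)^{C'}$, and $|C'|\le3$. If $\g{a}$ mapped to zero in $\g{l}_J$, we
would get $\iota_J(e_\gamma)=0$, contrary to~\eqref{distinct}. So the sum
of all such ideals embeds in $\g{l}_J$. It follows that there are at most
$\delta$ factors of this kind, and that the weights of $T$ in each of them
occur in~$\g{l}_J$. We make each of these factors a class by itself.

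For the other $\gamma$, the group $S_\gamma$ is solvable. Let $A_\gamma$ be
its unipotent radical if that is nontrivial, and $A_\gamma=S_\gamma$
otherwise. Then $A_\gamma$ is one-dimensional and has an open orbit through
the base point. It is normalized by $S$, which acts on $\Lie A_\gamma$ by a
character~$\chi_\gamma$. We put two factors in one class if their groups
$A_\gamma$ are isomorphic and their characters $\chi_\gamma$ are equal. It
remains to count these classes.

We have $S=S^\circ S_o$, because the orbit $So$ is irreducible. The
restriction of $\chi_\gamma$ to $S_o$ is the weight of the eigenvector
$\iota_J(e_\gamma)$, so there are at most $\delta$ possibilities for it.
The restriction to $S^\circ$ is trivial if $A_\gamma$ is a torus, and in
general it is determined by $\chi=\chi_\gamma|_T$. We claim that, for
unipotent $A_\gamma$, the weight $\chi$ occurs in~$\g{l}_J$. This will bound
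the total number of classes by $2\delta+\delta^2$.

Assume the contrary; then $\chi\ne0$. Let $C''$ be the set of factors
$\gamma'$ with unipotent $A_{\gamma'}$ and $\chi_{\gamma'}|_T=\chi$. The weight
space $\g{s}_\chi$ maps to zero in $\g{l}_J$ and in all factors
outside~$C''$. Hence $\g{s}_\chi o$ lies in $\ker\iota_J$ and is tangent to
$(\PP^1)^{C''}$. Take affine coordinates on the factors in $C''$ in which
$T$ acts linearly. Then $\g{s}_\chi$ acts on $\kk^{C''}$ by translations,
$\g{s}_0$ by scalar dilations, and the other weight spaces trivially. Since
the orbit is open, $\g{s}_\chi o$ has codimension $\le1$ in the tangent
space of $(\PP^1)^{C''}$. By \eqref{distinct} this forces $C''=\{\gamma\}$.
But $\g{s}_\chi$ maps onto $\Lie A_\gamma$, so $\iota_J(e_\gamma)=0$, a
contradiction.
\end{proof}

For a class $C$, let $E_C\subseteq E$ be the span of the lines
$\ell_\gamma$, $\gamma\in C$. The next lemma detaches roots from the
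diagram. The roots in $\Delta$ may be adjacent to one another and to
$J\cup\Gamma$.

\begin{lemma}\label{detach}
Let $\Gamma$ be orthogonal to $J\supseteq I^+$, and put
$\Delta=\Phi\setminus(J\cup\Gamma)$. Suppose that each $\ell_\alpha$,
$\alpha\in\Delta$, lies in some~$E_C$. Then $G/H$ is equivalent to a
homogeneous space of $L_J\times(\PGL_2)^{\Gamma\cup\Delta}$.
\end{lemma}
\begin{proof}
Put $Z=F_J\times(\PP^1)^\Gamma$, so that $K=\kk(Z)^S$. We first find, for each
$\alpha\in\Delta$, a connected one-dimensional group $A_\alpha$ inside some
$A_C$ such that
\begin{equation}\label{Aalpha}
K_\alpha=K\cap\kk(Z)^{A_\alpha}.
\end{equation}
Let $\ell_\alpha\subseteq E_C$. Since the lines are distinct, $|C|>1$. Choose
$\eta\in\Lie A_C$ such that $\iota_I(\eta o)$ spans~$\ell_\alpha$. The vector
field $\eta$ is an $S$-eigenvector, so by Lemma~\ref{lines} its kernel in
$K$ is~$K_\alpha$. If $A_C$ is a vector group, take
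$A_\alpha=\exp(\kk\eta)$. If $A_C$ is a torus, let $T_\eta$ be the smallest
subtorus with $\eta\in\Lie T_\eta$. It fixes all functions in $K_\alpha$, but
not all functions in~$K$. Take for $A_\alpha\subseteq T_\eta$ a
one-dimensional subtorus with the same two properties. The right-hand side
of \eqref{Aalpha} is then a proper algebraically closed subfield of $K$
containing~$K_\alpha$. It equals $K_\alpha$ by Lemma~\ref{web}. In both cases
$S$ normalizes $A_\alpha$, since it acts on $\Lie A_C$ by scalars.

Form the direct product $A=\prod_{\alpha\in\Delta}A_\alpha$. The groups $A_C$
are commutative and commute with one another, so multiplication is an
$S$-equivariant homomorphism $\mu\colon A\to(\PGL_2)^\Gamma$. Let
$H'=S\ltimes A$ act on $Z\times A$ by
\[
s(z,a)=(sz,sas^{-1}),\qquad b(z,a)=(\mu(b)^{-1}z,ba)
\qquad(s\in S,\ b\in A).
\]
Complete each curve $A_\alpha$ to~$\PP^1$. Then $H'$ acts on
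$F_J\times(\PP^1)^{\Gamma\cup\Delta}$ through a closed subgroup of
$L_J\times(\PGL_2)^{\Gamma\cup\Delta}$. We denote the fields attached to this
action by $K'$ and~$K'_\beta$.

The map $\varphi\colon Z\times A\to Z$, $\varphi(z,a)=\mu(a)z$, is the
quotient by $A$ and is $S$-equivariant. Hence $K'=\varphi^*K$. For
$\alpha\in\Delta$, a function $\varphi^*f$ is independent of the coordinate
$\alpha$ if and only if $f$ is $A_\alpha$-invariant. So
$K'_\alpha=\varphi^*K_\alpha$ by~\eqref{Aalpha}. For $\beta\in J\cup\Gamma$,
each $\mu(a)$ permutes the fibres of the $\PP^1$-fibration of $Z$ given
by~$\beta$, so again $K'_\beta=\varphi^*K_\beta$. As
$\Phi\subseteq J\cup\Gamma\cup\Delta$, Lemma~\ref{web} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We must satisfy the hypothesis of Lemma~\ref{detach} with $|J|$ bounded.
Simply adding the offending roots to $J$ is not enough, because the classes
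may split when $J$ grows. We show that this process stabilizes in a bounded
number of steps.

Put $u=4c^2$, and define numbers depending only on $c$ and $s$ by
\[
r_0=4c,\qquad t_s=48r_s^4,\qquad r_{s+1}=4r_s+4\binom{t_s+u}{u}.
\]
Start with $J_0=I^+$. Given $J_s$, consider the sets orthogonal to $J_s$
whose lines impose independent conditions on forms of degree $t_s$ on~$E$.
Let $\Gamma_s$ be a maximal such set, and put $J_{s+1}=(J_s\cup\Gamma_s)^+$.
By induction, $|J_s|\le r_s$.

Let $\g{a}_s$ be the space of forms of degree $t_s$ vanishing on all
$\ell_\gamma$, $\gamma\in\Gamma_s$. Let $\g{b}_s\subseteq\kk[E]$ be the ideal
generated by $\g{a}_0,\dots,\g{a}_s$. If $\alpha\in\Phi\setminus J_{s+1}$,
then $\Gamma_s\cup\{\alpha\}$ is orthogonal to $J_s$, so $\g{a}_s$ vanishes on
$\ell_\alpha$ by maximality. As the sets $J_s$ increase,
\begin{equation}\label{vanish}
\text{$\g{b}_s$ vanishes on $\ell_\alpha$ for all
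$\alpha\in\Phi\setminus J_{s+1}$.}
\end{equation}

There is a number $s(c)$ such that $\g{b}_s=\g{b}_{s-1}$ for some $s$ with
$1\le s\le s(c)$. This is a case of Seidenberg's theorem \cite{Sei}, and we
recall the reason. If $\g{b}_s\ne\g{b}_{s-1}$, then the initial ideal of
$\g{b}_s$ contains a monomial of degree $t_s$ outside that of $\g{b}_{s-1}$.
A strictly increasing chain thus gives monomials in at most $u$ variables,
of degrees $t_1,t_2,\dots$, none divisible by an earlier one. Such a
sequence is finite by Dickson's lemma. There are finitely many choices for
each term, so its length is bounded by K\"onig's lemma.

For this $s$, put $J=J_s$ and $\Gamma=\Gamma_s$. Since
$\g{a}_s\subseteq\g{b}_{s-1}$, it follows from \eqref{vanish} that $\g{a}_s$
vanishes on $\ell_\alpha$ for every $\alpha\in\Phi\setminus J$. By
Lemma~\ref{classes}, $\Gamma$ has at most $3(4r_s^2)^2=t_s$ classes. Suppose
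that such a line $\ell_\alpha$ lies in none of the spaces~$E_C$. For each
$C$, choose a linear form vanishing on $E_C$ but not on~$\ell_\alpha$.
Multiply these forms, and raise the degree to $t_s$ by further linear
factors not vanishing on~$\ell_\alpha$. The product lies in $\g{a}_s$ and
does not vanish on $\ell_\alpha$, a contradiction.

Therefore Lemma~\ref{detach} applies. The theorem holds with
$r(c)=r_{s(c)}$, where $L$ is the simply connected cover of~$L_J$.
\end{proof}

\begin{remark}
This proof gives an enormous $r(c)$. A weaker statement holds with a linear
bound. The Dynkin diagram is bipartite, so $\Phi\setminus I^+$ is a union of
two sets orthogonal to~$I$. By Lemmas~\ref{RR}--\ref{Levi}, every space of
multiplicities of $G/H$ is then the intersection in $K$ of three such
spaces. One belongs to the group $L_{I^+}$, of rank $\le4c$, and the other
two to groups $L_I\times(\PGL_2)^n$ with $|I|\le c$. This suggests the
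following
\begin{Question}
Does Theorem~\ref{main} hold with $r(c)$ linear in~$c$?
\end{Question}
\end{remark}

\section{Case of complexity two}\label{c=2}

Now let $c=2$. Each $K_\alpha$, $\alpha\in\Phi$, is an algebraically closed
subfield of $K$ of transcendence degree one. We regard it as a pencil of
curves, or as a foliation, on a model of~$K$. Two distinct pencils have no
common nonconstant function.

\begin{lemma}\label{pencils}
Let a closed subgroup $S\subseteq(\PGL_2)^m$, $m\ge6$, act on $(\PP^1)^m$.
Suppose that its field of invariants $K$ has transcendence degree two, and
that $K_1,\dots,K_m$ are distinct and different from~$K$. Then
$K=\kk(Z)^\Theta$ for a finite group $\Theta$ acting on a surface $Z$ in one
of the following ways.
\begin{enumerate}
\item[(P)] $Z=\PP^2$, each $K_i$ is given by the pencil of lines through a
point $p_i$, and $\Theta\subset\PGL_3$ fixes every~$p_i$.
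\item[(T)] $Z$ is a torus, each $K_i$ is given by the cosets of a
one-dimensional subtorus $T_i$, and $\Theta$ consists of maps
$t\mapsto t_0t^{\pm1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x_1,\dots,x_m$ be coordinates on the factors. The fields $K^\circ$,
$K_i^\circ$ attached to $S^\circ$ are finite over $K$, $K_i$, and satisfy the
same hypotheses. Since $K_i^\circ\cap K_j^\circ=\kk$ for $i\ne j$,
\begin{equation}\label{all}
\text{a nonconstant $S^\circ$-invariant omits at most one variable.}
\end{equation}
In particular, $S^\circ$ acts nontrivially on each factor.

Suppose that $S^\circ$ maps onto some factor $\PGL_2$. As in the proof of
Lemma~\ref{classes}, there is a set $C$ of factors on which $S^\circ$ acts
through a diagonal $\PGL_2$, and this action is realized by a subgroup
acting trivially on the other factors. If $|C|\le3$, then
$K_i^\circ=K^\circ$ for $i\in C$. If $|C|\ge4$, a cross-ratio
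violates~\eqref{all}. Both are impossible.

So $S^\circ=T\ltimes N$ is solvable. We choose the coordinates so that the
torus $T$ multiplies $x_i$ by a character $\chi_i$, and $N$ is a $T$-stable
space of translations of~$\kk^m$.

If $N=0$, then $S$ acts by $x_i\mapsto c_ix_i^{\pm1}$. Take $Z=\Gm^m/T$,
and let $T_i$ be the images of the coordinate subgroups. These subtori are
distinct, and a group automorphism of $Z$ preserving three of them is
$t\mapsto t^{\pm1}$. This is case~(T).

Let $N\ne0$. Choose a character $\chi$ with $N_\chi\ne0$, and put
$C=\{i\mid\chi_i=\chi\}$ and $W=\kk^C/N_\chi$. For $i\in C$, the image
$w_i\in W$ of the $i$-th basis vector is the direction along which the
functions in $K_i^\circ$ are constant. So the $w_i$ are nonzero and pairwise
non-proportional. They are linearly dependent, whence $|C|\ge3$ and
$\dim W\ge2$. The ratio of two linear forms on $W$ is $S^\circ$-invariant.
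By \eqref{all}, at most one index lies outside~$C$.

On a factor moved by $N$, the group $S$ acts by affine maps. Hence
conjugation by $S$ fixes $\chi$, viewed as a character of~$S^\circ$.
Consequently $S$ cannot invert a coordinate $x_i$ with $i\in C$. So $S$ acts
on $W$ by affine maps preserving the directions~$w_i$. If $\chi\ne0$, these
maps normalize the dilations, and are therefore linear.

Suppose that $C$ contains all indices. If $\chi\ne0$, then $\dim W=3$, and we
take $Z=\PP(W)$. If $\chi=0$, then $\dim W=2$, and we take for $Z$ the
projective completion of~$W$. In both cases we get (P), with $p_i$ the
direction of~$w_i$.

Finally, let $j\notin C$. The group $N$ does not move $x_j$, since otherwise
the character $\chi_j$ would also occur at least three times. Hence
$\chi_j\ne0$. Some invariant involves $x_j$, so $\chi$ is a nonzero rational
multiple of~$\chi_j$. It follows that $\dim W=2$, and that $S$ acts linearly
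on $x_j$ as well. Restriction to $x_j=1$ gives $K=\kk(W)^\Theta$ with
$\Theta\subset\GL(W)$ finite. The functions in $K_j$ are constant on the
lines through the origin. We get (P) for the projective completion of $W$,
with $p_j$ the origin and $p_i$ the direction of $w_i$ for $i\in C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
If $|\Phi|\le14$, then (c) holds by Lemma~\ref{Levi}. Otherwise $\Phi$
contains a set $\Gamma$ of at least eight pairwise non-adjacent roots. We
have $K_\Gamma=\kk$. Lemmas~\ref{Levi} and~\ref{pencils}, applied to $\Gamma$,
give a surface $Z$ and a group~$\Theta$. We claim that \emph{all} pencils
$K_\beta$, $\beta\in\Phi$, have the form (P), respectively (T), on this
surface.

Let $\beta\in\Phi\setminus\Gamma$. At least five roots of $\Gamma$ are not
adjacent to~$\beta$. Together with $\beta$ they give, by the same lemmas, a
second surface~$Z'$. Consider the formal neighbourhood of a general point of
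a model of~$K$. Each of $Z$, $Z'$ provides coordinates on it: affine
coordinates in case (P), and logarithms of the coordinates of the torus in
case~(T). In both coordinate systems, the five common foliations are pencils
of straight lines.

A web of at least four foliations has at most one linearization, up to
projective transformations \cite{BB}. Indeed, in the first coordinates
$(x,y)$ the lines of the second system satisfy an equation
\[
y''=a_0+a_1y'+a_2(y')^2+a_3(y')^3,\qquad a_i\in\kk[[x,y]].
\]
The cubic vanishes at four distinct slopes, hence identically. So the change
of coordinates preserves lines and is projective. Thus, in the coordinates
coming from $Z$, the foliation of $\beta$ is the pencil of lines through a
point~$p_\beta$.

In case (P) this proves the claim: the foliation is $\Theta$-invariant, so
$\Theta$ fixes~$p_\beta$. In case (T), the slope $g=dy/dx$ of the foliation is
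a rational function on~$Z$. Suppose that $p_\beta=(a,b)$ is a finite point.
Then $y-b=g(x-a)$, and so $dy-g\,dx=(x-a)\,dg$. The left-hand side is a
nonzero rational $1$-form. Hence the logarithm $x$ is a rational function,
which is absurd. Therefore the slope is constant. A translation-invariant
foliation with a rational first integral consists of the cosets of a
subtorus. The claim is proved.

By Lemma~\ref{web}, $\Vv$ consists of the restrictions to $K$ of the
valuations of $\kk(Z)$ trivial on the field of one of these pencils. In case
(T), they are given by the prime divisors of the complete toric surface
$\bar Z$ whose rays are spanned by the cocharacters of the subtori
$T_\alpha$, taken with both signs. The quotient $\bar Z/\Theta$ is a toric
surface or the quotient of one by an involution, so we are in case~(b).

In case (P), let $\bar Z$ be the blow-up of the points $p_\alpha$,
$\alpha\in\Phi$. As in Example~\ref{Nagata}, we obtain all prime divisors of
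$\bar Z$, except for a line through all the $p_\alpha$, if there is one. If
$\Theta$ is trivial and there is no such line, then (a) holds. If $\Theta$ is
nontrivial, its many fixed points force it to be a group of homologies with
a common axis and centre. So in all remaining cases the $p_\alpha$ lie in the
union of a line and a point, which is fixed pointwise by a group $\Gm$ of
homologies commuting with~$\Theta$. This group acts on $\bar Z/\Theta$, and we
are in case~(b).

It remains to check finite generation in~(b). The Cox ring of a complete
normal rational $\Gm$-surface is finitely generated \cite{Kn93}, \cite{HS},
and this property passes to quotients by finite groups \cite{Bak}. Omitting
one valuation $v_0$ replaces $\Rr(d)$ by the union of the spaces
$\Rr(d+nv_0)$, which preserves the property of being of finite type. Now
apply Lemma~\ref{RR}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{SL5}]
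Put $(a_1,a_2,a_3,a_4)=(1,2,3,-1)$. On $\AAA^3$, with coordinates $x,y,z$ of
weights $1,1,2$, consider the vector fields
\begin{align*}
\xi_i&=a_i\partial_x+\partial_y &&(i=1,3),\\
\xi_j&=a_j\partial_x+\partial_y+(x+a_jy)\partial_z &&(j=2,4).
\end{align*}
They commute with $\partial_z$, and
\[
[\xi_1,\xi_3]=[\xi_2,\xi_4]=0,\qquad
[\xi_i,\xi_j]=(a_i+a_j)\partial_z\quad(i\text{ odd},\ j\text{ even}).
\]
In particular $[\xi_1,\xi_4]=0$, so the $\xi_i$ satisfy the Serre relations
of type~$A_4$. Therefore they define a right action on $\AAA^3$ of the lower
unitriangular group $U^-\subset\SL_5$, in which the $i$-th negative simple
root subgroup acts by the flow of~$\xi_i$. This action is transitive, since
$\xi_1,\xi_3,[\xi_1,\xi_2]$ span every tangent space. Let $N$ be the
stabilizer of the origin. It has dimension $7$, is defined over $\QQ$, and
$N\backslash U^-=\AAA^3$. The $\xi_i$ are homogeneous of the same degree. So
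the subgroup $\Gm$ given by the sum of the positive coroots normalizes $N$,
and acts on $\AAA^3$ with weights proportional to $(1,1,2)$. Put
$H=\Gm\ltimes N$; then $H_0=N$.

Identify $U^-$ with the open cell of~$F$. The fibres of $F\to G/P_{\alpha_i}$
meet it in the orbits of the $i$-th negative simple root subgroup, acting on
the right. Hence $K$ is the function field of $P=\PP(1,1,2)$, and $K_i$ is the
kernel of $\xi_i$ in~$K$. Thus $K_i=\kk(z_i/l_i^2)$, where
\[
l_i=x-a_iy,\qquad z_1=z_3=z,\qquad z_2=z_4=z-xy.
\]
The pencil $\langle z_i,l_i^2\rangle$ has one base point $p_i$, which is a
smooth point of~$P$. It is resolved by the weighted blow-up giving $l_i$ and
$z_i$ the weights $1$ and~$2$. Let $Y$ be the result of these four blow-ups,
with exceptional curves~$E_i$. The only curve of $P$ lying in members of both
the first and the third pencil is $\{z=0\}$, and it lies in no member of the
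second. By Lemma~\ref{web}, $\Vv$ is the set of prime divisors of~$Y$.

The smooth rational curves $C=\{z=0\}$ and $C'=\{z=xy\}$ have
self-intersection $2$ on $P$, and meet transversally at $(1:0:0)$ and
$(0:1:0)$. The points $p_1,p_3$ lie only on $C$, and $p_2,p_4$ only on~$C'$.
The strict transform $D$ of $C+C'$ lies in the smooth locus of $Y$, maps
isomorphically onto $C+C'$, and is the pull-back of $C+C'$ minus
$2\sum E_i$. Both components of $D$ have self-intersection $-2$. Hence $D$
has degree zero on each of them, and is nef.

We show that $D$ is not semiample; the use of a normal bundle of infinite
order for this purpose goes back to Zariski, cf.~\cite{Tot}. Let $m>0$. A
section of $\Oo_Y(mD)|_D$ is a pair of binary forms $b(l_1l_3)^{2m}$ on $C$
and $b'(l_2l_4)^{2m}$ on $C'$, with $b,b'\in\kk$, that agree at the two nodes.
This means $b=b'$ and $3^{2m}b=2^{2m}b'$, so the section is zero. Thus $D$ lies
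in the base locus of every $|mD|$.

On a $\QQ$-factorial projective rational variety with finitely generated Cox
ring, every nef divisor is semiample \cite{HK}. So $(K,\Vv)$ is not of finite
type, and $\Aa$ is not finitely generated by Lemma~\ref{RR}(3). This
excludes~(b). A normal projective surface is determined by its set of prime
divisors, and $Y$ is singular, which excludes~(a).

Finally, $\GL_4$ acts on the algebra $R$ of polynomial functions of four
vectors in $\kk^5$. By the Cauchy formula, the highest weight vectors for
$\GL_4$ form the algebra $\bigoplus_\lambda V(\lambda)^*$, where $\lambda$ runs
over the dominant weights of $\SL_5$. Hence the highest weight vectors in
$R^N$ form the algebra~$\Aa$. If $R^N$ were finitely generated, then $\Aa$
would be finitely generated too.
\end{proof}

\end{document}
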